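\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gain}{gain}

\title{The exact number of edge-disjoint monochromatic triangles\\ in red-blue complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all sufficiently large $n$, we determine exactly how many edge-disjoint monochromatic triangles are guaranteed in a $2$-edge-colouring of $K_n$, and we describe all extremal colourings. This sharpens the estimate $n^2/12+o(n^2)$ of Gruslys and Letzter, and answers their question for large $n$. We also prove a sharp stability result, which gives the rate at which the number of triangles must grow as the colour classes move away from being bipartite.
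\end{abstract}

\section{Introduction}\label{sec:intro}

Colour two disjoint cliques of order about $n/2$ red, and colour the edges between them blue. By a classical theorem of Goodman \cite{goodman}, this colouring asymptotically minimises the number of monochromatic triangles in a $2$-coloured $K_n$. Erd\H{o}s \cite{erdos} conjectured that it is also asymptotically optimal when the triangles are required to be edge-disjoint. For a red-blue colouring $G$ of $K_n$, let $\nu(G)$ be the largest number of pairwise edge-disjoint monochromatic triangles in $G$, and let $f(n)$ be the minimum of $\nu(G)$ over all such colourings. The conjecture states that $f(n)=n^2/12+o(n^2)$.

Erd\H{o}s, Faudree, Gould, Jacobson and Lehel \cite{efgjl} found $f(n)$ for $n\le 11$ and deduced that $f(n)\ge 3n^2/55+o(n^2)$. Keevash and Sudakov \cite{ks} raised this to $n^2/12.89+o(n^2)$, by passing to fractional packings through a theorem of Haxell and R\"odl \cite{hr}. Colourings in which one colour is triangle-free were studied by Yuster \cite{yuster}, and Tyomkyn \cite{tyomkyn} proved the conjecture for them. Finally, Gruslys and Letzter \cite{gl} proved the conjecture in full, along with a stability version. They solved the fractional problem exactly for $n\ge26$, but the return to integer packings costs $o(n^2)$ triangles. They therefore asked the following.

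\begin{qn}[Question 8.1 in \cite{gl}]\label{qn}
What is the exact value of $f(n)$?
\end{qn}

Our main result answers this question for large $n$. Let $D(m)$ be the largest number of edge-disjoint triangles in $K_m$, and put
\[
g(n)=\min\{D(a)+D(b): a+b=n\}.
\]
Colourings with two red cliques show that $f(n)\le g(n)$.

\begin{thm}\label{thm:main}
For every sufficiently large $n$,
\[
f(n)=g(n)=\begin{cases}(n^2-4n+c_n)/12 & \text{if $n$ is even,}\\ (n^2-3n+c_n)/12 & \text{if $n$ is odd,}\end{cases}
\]
where $c_n$ depends only on $n$ modulo $12$ and is given in Table~\ref{table}.
\end{thm}

We call $(a,b)$ an \emph{optimal split} if it attains the minimum in the definition of $g(n)$. For large $n$ at least one of $a$ and $b$ is then even, and we always take $a$ to be even.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|c||c|c|c|c|c|c|}
\hline
$n \bmod 12$ & $0$&$2$&$4$&$6$&$8$&$10$&$1$&$3$&$5$&$7$&$9$&$11$\\
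\hline
$c_n$ & $0$&$4$&$0$&$0$&$-8$&$0$&$-10$&$0$&$2$&$-4$&$-18$&$-16$\\
\hline
$a-b$ & $0$&$\pm2$&$0$&$\pm2$&$0$&$\pm2$&$3$&$1^*,\,5$&$-1^*,\,3^*$&$1^*,\,-3$&$-1$&$1$\\
\hline
\end{tabular}
\caption{The constants $c_n$ and all optimal splits $(a,b)$, for large $n$. A star indicates that $b\equiv1,3\pmod 6$.}
\label{table}
\end{table}

Gruslys and Letzter suggested that in every minimiser one colour class is a nearly balanced complete bipartite graph with a matching removed, and they pointed out that parity affects the sizes of the parts. We find all the minimisers. Given a bipartition of a red-blue $K_n$, say that a pair of vertices in the same part is \emph{marked} if it is blue, or if its two vertices have a common red neighbour in the other part.

\begin{thm}\label{thm:extremal}
Let $n$ be sufficiently large and let $G$ be a red-blue colouring of $K_n$. Then $\nu(G)=f(n)$ if and only if, possibly after swapping the colours, there is a bipartition $\{A,B\}$ such that $(|A|,|B|)$ is an optimal split and one of the following holds.
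\begin{enumerate}[label=\rm(\alph*)]
\item There are no marked pairs. Equivalently, $A$ and $B$ are red cliques and the red edges between them form a matching.
\item $|B|\equiv1,3\pmod 6$, all marked pairs lie in $B$, no three marked pairs are pairwise disjoint, and each blue edge in $B$ is disjoint from all other marked pairs.
\end{enumerate}
\end{thm}

So, for large $n$, the suggested description is correct unless $n\equiv3,5,7\pmod{12}$. In those three cases there are further minimisers, including some with triangles in both colours.

Our last result concerns stability. Let $\beta(G)$ be the least number of edges whose deletion makes one of the two colour classes of $G$ bipartite. Let $f(n,k)$ be the minimum of $\nu(G)$ over red-blue colourings of $K_n$ with $\beta(G)\ge k$, and write
\[
h(n,k)=\max\left\{f(n)+\frac k3,\ \ \frac{n^2}{12}-\frac n3+\frac{2k}3\right\}.
\]

\begin{thm}\label{thm:stability}
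There are $\eps,C>0$ such that, for all sufficiently large $n$ and all integers $0\le k\le\eps n^2$, we have $f(n,k)\ge f(n)+\floor{k/3}$ and
\[
h(n,k)-C\left(1+\frac{k^{3/2}}{n}\right)\le f(n,k)\le h(n,k)+C.
\]
\end{thm}

The stability theorem in \cite{gl} says that $\beta(G)>\alpha n^2$ forces $\nu(G)\ge(1/12+\delta)n^2$ for some unspecified $\delta=\delta(\alpha)>0$. Theorem~\ref{thm:stability} shows that the best possible $\delta$ is $2\alpha/3+O(\alpha^{3/2})$ as $\alpha\to0$. The bound $f(n)+\floor{k/3}$ is attained when $n\equiv3,5,7\pmod{12}$ and $k\le n/5$, and the order of the error term $k^{3/2}/n$ cannot be reduced (see Section~\ref{sec:stability}).

The next section sets out the main lemmas and deduces Theorem~\ref{thm:main} from them.

\section{Overview}\label{sec:overview}

A \emph{packing} is a family of edge-disjoint triangles. For an uncoloured graph $H$ we write $\nu(H)$ for the size of a largest packing, and
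\[
\lambda(H)=e(H)-3\nu(H)
\]
for the number of edges that such a packing leaves uncovered. A vertex of odd degree is always incident with an uncovered edge, so $\lambda(H)$ is at least half the number of such vertices. The red and blue subgraphs of a colouring $G$ are denoted by $G_R$ and $G_B$. Throughout, $n$ is sufficiently large.

\subsection{Two cliques}

The values of $D(m)$ are classical \cite{kirkman,schonheim,spencer}. They are given by
\begin{equation}\label{eq:leave}
\lambda(K_m)=\binom m2-3D(m)=\begin{cases}0& m\equiv1,3\pmod6,\\ 4& m\equiv5\pmod 6,\\ m/2& m\equiv0,2\pmod6,\\ m/2+1& m\equiv4\pmod6.\end{cases}
\end{equation}

\begin{prop}\label{prop:g}
The value of $g(n)$ is as stated in Theorem~\ref{thm:main}, every optimal split has an even term, and the optimal splits are those in Table~\ref{table}.
\end{prop}

\begin{proof}
Let $a+b=n$ and $d=a-b$. Then $12(D(a)+D(b))=n^2-2n+d^2-4\lambda(K_a)-4\lambda(K_b)$. By \eqref{eq:leave}, this is at least $n^2-2n-32$ if $a$ and $b$ are odd, and it equals
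\[
\begin{cases}
n^2-4n+\big(d^2-4\cdot\one\{a\equiv4\}-4\cdot\one\{b\equiv4\}\big)&\text{if $a$ and $b$ are even,}\\
n^2-3n+\big(d^2-d-4\cdot\one\{a\equiv4\}-16\cdot\one\{b\equiv5\}\big)&\text{if $a$ is even and $b$ is odd,}
\end{cases}
\]
where the congruences are modulo $6$. So two odd terms are never optimal, and it remains to minimise the brackets.

In the first case $d\equiv n\pmod4$. The bracket is at most $4$ for $|d|\le2$ and at least $8$ for $|d|\ge4$, which gives the left half of the table.

In the second case $d\equiv n-2\pmod 4$, and the bracket is at least $10$ unless $-3\le d\le5$. For $n\equiv1,5,9\pmod{12}$, its values at $d=-1,3$ are $(2,-10)$, $(2,2)$ and $(-18,6)$, respectively. For $n\equiv3,7,11\pmod{12}$, its values at $d=-3,1,5$ are $(12,0,0)$, $(-4,-4,20)$ and $(8,-16,20)$, respectively. This gives the right half.
\end{proof}

\subsection{Trading edges for triangles}

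Suppose that we remove the edges of a graph $J$ from a clique, and receive one new triangle for each removed edge. For a graph $J$ on $m$ vertices, the net effect is
\[
\gain(J)=e(J)+\nu(K_m-J)-D(m).
\]
Each removed edge destroys at most one triangle of a packing, so $\gain(J)\ge0$. We need the following more precise statement.

\begin{lem}\label{lem:gain}
Let $m$ be sufficiently large, and let $J$ be a graph on $m$ vertices with maximum degree at most $m/200$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $m\not\equiv1,3\pmod6$, then $\gain(J)\ge\ceil{e(J)/3}$.
\item If $m\equiv1,3\pmod6$, then $\gain(J)\ge\floor{e(J)/3}$. Moreover, $\gain(J)=0$ if and only if $J$ is a matching with at most two edges.
\end{enumerate}
\end{lem}

The proof uses the following theorem, which is a consequence of the work of Barber, K\"uhn, Lo and Osthus \cite{bklo} and Dross \cite{dross}. (The optimal constant $3/4$ was recently obtained by Delcourt and Postle \cite{dp}, but we do not need it.)

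\begin{thm}[\cite{bklo,dross}]\label{thm:decomp}
Let $m$ be sufficiently large, and let $H$ be a graph on $m$ vertices with minimum degree at least $0.95m$. If all degrees in $H$ are even and $3$ divides $e(H)$, then $\lambda(H)=0$.
\end{thm}

Our use of Theorem~\ref{thm:decomp} is close to that of Blumenthal, Lidick\'y, Pehova, Pfender, Pikhurko and Volec \cite{blpppv}, who turned an asymptotic result on decomposing a graph into edges and triangles into an exact one. In particular, they also correct parities using a matching and paths of length two, and cliques missing at most two disjoint edges appear among their extremal graphs too.

\subsection{Colourings with few triangles}

Our starting point is the stability theorem of Gruslys and Letzter, whose proof is computer-assisted. We use no further computation.

\begin{thm}[Theorem 1.3 in \cite{gl}]\label{thm:gl}
For every $\alpha>0$ there is $\delta>0$ such that, for all sufficiently large $n$, every red-blue colouring $G$ of $K_n$ with $\beta(G)>\alpha n^2$ has $\nu(G)\ge n^2/12+\delta n^2$.
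\end{thm}

Let $\{X_1,X_2\}$ be a bipartition of a red-blue colouring $G$ of $K_n$, and write $x_i=|X_i|$. An edge is \emph{inner} if it lies within a part, and is a \emph{cross edge} otherwise. A \emph{cross triangle} is a triangle that meets both parts. Its inner edge is its \emph{base}, and its remaining vertex is its \emph{apex}. A \emph{defect} is a blue inner edge or a red cross edge, and a vertex is \emph{heavy} if it is incident with more than $n/1000$ defects.

Fix $\theta=10^{-16}$. We call the bipartition \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item no other bipartition has fewer blue inner edges,
\item $|x_i-n/2|\le\theta n$ for $i\in[2]$, and
\item there are at most $\theta n^2$ defects.
\end{enumerate}

\begin{lem}\label{lem:good}
There is $\eps_0>0$ such that every red-blue colouring $G$ of $K_n$ with $\nu(G)\le n^2/12+\eps_0n^2$ has a good bipartition, possibly after swapping the colours.
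\end{lem}

If no vertex is heavy, then the trade described above can be carried out.

\begin{lem}\label{lem:light}
Let $\{X_1,X_2\}$ be a good bipartition of $G$ with no heavy vertices, and let $\R$ be a packing of at most three red cross triangles. Let $J_i$ be the graph on $X_i$ formed by the blue edges in $X_i$ and the bases of $\R$ in $X_i$. Then $J_i$ has maximum degree at most $x_i/200$, and
\[
\nu(G)\ge D(x_1)+D(x_2)+\gain(J_1)+\gain(J_2).
\]
\end{lem}

Heavy vertices are the main obstacle. A single one can destroy linearly many red triangles, and can change the parity of linearly many degrees. Part (b) of the next lemma shows that it always creates more triangles than it costs.

\begin{lem}\label{lem:heavy}
Let $\{X_1,X_2\}$ be a good bipartition of $G$ with $k$ blue inner edges.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $3\nu(G)\ge n^2/4-n-4+2k-2\cdot10^6\,k^{3/2}/n$.
\item If there is a heavy vertex, then $\nu(G)>g(n)+k/3$.
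\end{enumerate}
\end{lem}

\begin{cor}\label{cor:floor}
If $G$ has a good bipartition with $k$ blue inner edges, then $\nu(G)\ge g(n)+\floor{k/3}$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:heavy}(b) we may assume that no vertex is heavy. Apply Lemma~\ref{lem:light} with $\R=\emptyset$, so that $e(J_1)+e(J_2)=k$. If $x_i\not\equiv1,3\pmod6$ for some $i$, then Lemma~\ref{lem:gain} gives $\gain(J_1)+\gain(J_2)\ge\floor{k/3}$, and we are done. Otherwise it gives $\gain(J_1)+\gain(J_2)\ge\floor{k/3}-1$. But now $x_1$ and $x_2$ are both odd, so $D(x_1)+D(x_2)\ge g(n)+1$ by Proposition~\ref{prop:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a colouring with $\nu(G)=f(n)$. Since $f(n)\le g(n)\le n^2/12$, Lemma~\ref{lem:good} provides a good bipartition, and Corollary~\ref{cor:floor} gives $\nu(G)\ge g(n)$. The formula for $g(n)$ comes from Proposition~\ref{prop:g}.
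\end{proof}

\subsection{Structure of the paper}

Lemma~\ref{lem:gain} is proved in Section~\ref{sec:complete}, and Lemmas~\ref{lem:good}, \ref{lem:light} and \ref{lem:heavy} are proved in Section~\ref{sec:bip}. We deduce Theorem~\ref{thm:extremal} in Section~\ref{sec:minimisers} and Theorem~\ref{thm:stability} in Section~\ref{sec:stability}. In Section~\ref{sec:conc} we discuss small values of $n$.

\section{Almost complete graphs}\label{sec:complete}

We first bound $\lambda(H)$ for a very dense graph $H$ in terms of its vertices of odd degree.

\begin{prop}\label{prop:leave}
Let $m$ be sufficiently large, and let $H$ be a graph on $m$ vertices with minimum degree at least $0.99m$. Let $O$ be the set of vertices of odd degree, and let $\mu$ be the size of a largest matching in $H[O]$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $O\ne\emptyset$ then $\lambda(H)\le|O|-\mu+2$, and if $O=\emptyset$ then $\lambda(H)\le5$.
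\item If $|O|\ge m/4$ then $\lambda(H)\le|O|/2+2$. In all cases, $\lambda(H)\le m/2+2$.
\item If every independent set in $H$ has size at most $t$, then $\lambda(H)\le(|O|+t)/2+5$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a largest matching in $H[O]$, and let $O'=O\setminus V(M)$. The set $O'$ is independent and has even size, and the degree condition gives $|O'|\le m/100$. Split $O'$ into pairs, and join each pair by a path of length two, using distinct middle vertices. This is possible because any two vertices have at least $0.98m$ common neighbours. Let $L_0$ be the union of $M$ and these paths. It has $|O|-\mu$ edges and maximum degree at most $3$, and its set of odd-degree vertices is $O$.

Let $j\in\{0,1,2\}$ be the residue of $e(H)-e(L_0)$ modulo $3$. If $j=0$, put $L=L_0$. If $j>0$ and $O\ne\emptyset$, form $L$ by replacing one edge of $L_0$ with a path of length $j+1$ in $H-L_0$ that has the same ends. If $j>0$ and $O=\emptyset$, let $L$ be a cycle of length $j+3$ in $H$. The degree condition guarantees such paths and cycles. Now $H-L$ has even degrees and minimum degree at least $0.99m-5$, and its number of edges is divisible by $3$. By Theorem~\ref{thm:decomp} we have $\lambda(H)\le e(L)$, which proves (a).

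If $|O|\ge m/4$, then $H[O]$ has minimum degree at least $|O|-m/100\ge|O|/2$, so it has a perfect matching by Dirac's theorem. If $|O|<m/4$, then (a) gives $\lambda(H)\le m/4+2$. This proves (b). For (c), note that $|O|-\mu=(|O|+|O'|)/2$ and $|O'|\le t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Write $H=K_m-J$ and $e=e(J)$. We may assume that $e\ge1$. Proposition~\ref{prop:leave} applies to $H$, and we define $O$ and $\mu$ as there. By the definitions,
\begin{equation}\label{eq:gain}
3\gain(J)=2e+\lambda(K_m)-\lambda(H).
\end{equation}

Suppose first that $m$ is even, so $\lambda(K_m)\ge m/2$. If $e\ge2$, then $\lambda(H)\le m/2+2$ gives $3\gain(J)\ge2e-2\ge e$. If $e=1$, then $|O|=m-2$, so $\lambda(H)\le m/2+1$ and $3\gain(J)\ge1$. This proves (a) for even $m$.

Now let $m$ be odd, so that $O$ is also the set of odd-degree vertices of $J$. If $e=1$, then $\lambda(H)\le4$. So \eqref{eq:gain} gives $\gain(J)\ge1$ when $m\equiv5\pmod6$, and we always have $\gain(J)\ge0$. For $e\ge2$ we claim that
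\begin{equation}\label{eq:odd}
\lambda(H)\le e+2.
\end{equation}
If $O=\emptyset$, then $e\ge3$ and the claim follows from $\lambda(H)\le5$. Otherwise, let $w=|O|-2\mu$. By Proposition~\ref{prop:leave}(a) it suffices to show that $2e\ge|O|+w$. This is clear if $w=0$. If $w\ge4$, then the $w$ vertices of $O$ missed by a largest matching of $H[O]$ form a clique in $J$, and counting degrees in $J$ gives $2e\ge|O|+2w$. If $w=2$, the inequality can fail only if $2e=|O|$, that is, if $J$ is a matching. But the complement of a matching with at least two edges has a perfect matching on the same vertices, contradicting $w=2$. This proves \eqref{eq:odd}.

By \eqref{eq:gain} and \eqref{eq:odd}, we have $3\gain(J)\ge e+2$ if $m\equiv5\pmod6$, and $3\gain(J)\ge e-2$ if $m\equiv1,3\pmod6$. As $\gain(J)$ is an integer, the inequalities in (a) and (b) follow.

It remains to decide when $\gain(J)=0$ for $m\equiv1,3\pmod6$. This forces $e\le2$. If $J$ is a path with two edges, then $|O|=2$ and $\mu=1$, so $\lambda(H)\le3$ and $\gain(J)>0$. If $J$ is a matching with $e\in\{1,2\}$ edges, then $\lambda(H)\ge|O|/2=e$ and $\lambda(H)\equiv-e\pmod3$. Hence $\lambda(H)\ge2e$, and $\gain(J)=0$.
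\end{proof}

\section{Almost bipartite}\label{sec:bip}

As in \cite[Section 4]{gl}, we cover blue inner edges by cross triangles, and we deal with an atypical vertex by joining it to matchings in its neighbourhoods. Here there may be linearly many such vertices, and we have to keep track of their effect on parities. For a bipartition $\{X_1,X_2\}$ we write
\begin{equation}\label{eq:q}
q=\binom{x_1}2+\binom{x_2}2=\frac{n^2}4-\frac n2+\left(x_1-\frac n2\right)^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:good}}

\begin{proof}
Let $\gamma>0$ be sufficiently small in terms of $\theta$. Let $\delta$ be given by Theorem~\ref{thm:gl} for $\alpha=\gamma^2$, and put $\eps_0=\min\{\delta/2,\gamma^2\}$. Then $\beta(G)\le\gamma^2n^2$. So, after swapping the colours if necessary, a bipartition $\{X_1,X_2\}$ satisfying (G1) has $k\le\gamma^2n^2$ blue inner edges.

We have $\nu(G)\ge D(x_1)+D(x_2)-k\ge(q-n)/3-k$. By \eqref{eq:q} and the assumption on $\nu(G)$, it follows that $(x_1-n/2)^2\le7\gamma^2n^2$. This gives (G2).

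For (G3) we need to bound the number of red cross edges. Let $W$ be the set of vertices incident with more than $\gamma n$ blue inner edges, so $|W|\le2\gamma n$, and put $Z_i=X_i\setminus W$. Let $\R$ be a maximal packing of red cross triangles with apex in $Z_1$ and base in $Z_2$, subject to each vertex lying in at most $n/1000$ bases. Let $J$ be the set of bases. Proposition~\ref{prop:leave}(b) applies to $G_R[Z_1]$ and to $G_R[Z_2]-J$. These two graphs have at least $q-|W|n-k-|\R|$ edges in total, so
\[
3\nu(G)\ge3|\R|+\big(q-|W|n-k-|\R|\big)-n/2-4.
\]
Comparing with $3\nu(G)\le n^2/4+3\gamma^2n^2$, we get $|\R|\le2\gamma n^2$.

Let $U$ be the set of vertices lying in at least $n/2000$ bases, so $|U|\le8000\gamma n$. For $u\in Z_1$, let $A_u$ be the set of $v\in Z_2\setminus U$ such that $uv$ is red and is not used by $\R$. By the maximality of $\R$, every pair in $A_u$ is blue or belongs to $J$. Hence $\binom{|A_u|}2\le k+|\R|\le3\gamma n^2$, and $|A_u|\le3\sqrt\gamma\,n$. The number of defects is therefore at most
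\[
k+(|W|+|U|)n+2|\R|+3\sqrt\gamma\,n^2\le\theta n^2.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

For the rest of this section, fix a good bipartition $\{X_1,X_2\}$ of $G$ with $k$ blue inner edges. Let $S$ be the set of heavy vertices, and write $s=|S|$, $Y_i=X_i\setminus S$, $y_i=|Y_i|$ and $Y=Y_1\cup Y_2$. By (G2) and (G3),
\[
s\le2000\,\theta n\qquad\text{and}\qquad y_i\ge0.49n .
\]
Let $F$ be the set of blue inner edges with both ends in $Y$.

\begin{prop}\label{prop:cover}
Let $Z$ be a set of cross edges with maximum degree at most $n/1000$. Then there is a packing of blue cross triangles in $G[Y]-Z$ whose set of bases is $F$.
\end{prop}

\begin{proof}
We choose apexes for the edges of $F$ one at a time. A vertex is \emph{full} once it has been chosen at least $n/1000$ times, and we never choose a full vertex. As $|F|\le\theta n^2$, at most $1000\,\theta n$ vertices are full at any time.

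Call a cross edge \emph{unavailable} if it is red, lies in $Z$, or has already been used. A vertex $v\in Y$ is incident with at most $n/1000$ red cross edges and at most $n/1000$ edges of $Z$. It lies in at most $n/1000$ bases, and it is the apex of at most $n/1000+1$ triangles. So it is incident with at most $n/100$ unavailable edges. For an edge of $F$ in $Y_i$, at most $n/50+1000\,\theta n<y_{3-i}$ vertices of $Y_{3-i}$ are thus ruled out as its apex, and the process can always continue.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
The maximum degree of $J_i$ is at most $n/1000+3\le x_i/200$. Since $S=\emptyset$, Proposition~\ref{prop:cover} with $Z=\emptyset$ gives a packing of blue cross triangles whose bases are all the blue inner edges. Together with $\R$, this gives $e(J_1)+e(J_2)$ edge-disjoint monochromatic cross triangles. The edges in $X_i$ outside $J_i$ are red and unused, so we may add $\nu(K_{x_i}-J_i)$ further triangles for each $i\in[2]$.
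\end{proof}

\subsection{Proof of Lemma~\ref{lem:heavy}}

\begin{proof}
For $u\in S\cap X_i$, let $b_u$ be the number of blue neighbours of $u$ in $Y_i$, and let $r_u$ be the number of its red neighbours in $Y_{3-i}$. Put $b_S=\sum_{u\in S}b_u$ and $r_S=\sum_{u\in S}r_u$. As $u$ is heavy, $b_u+r_u\ge n/1000-s\ge n/2000$. Thus
\begin{equation}\label{eq:s}
sn\le2000(b_S+r_S),\qquad b_S\le k\le|F|+b_S+s^2,\qquad k+r_S\le\theta n^2 .
\end{equation}
Set $t=\sqrt{2k+sn}+1$, and note that $s\le t$. If $s\ge1$, then \eqref{eq:s} gives
\begin{equation}\label{eq:t}
t\le46\sqrt{k+r_S}\le46\sqrt\theta\,n.
\end{equation}
We build a packing of monochromatic triangles in three steps.

\medskip\noindent{\bf Step 1: triangles at heavy vertices.}
We go through the vertices $u\in S$ in turn. For each $u$ we choose a matching $M_u$ of blue cross edges in its blue neighbourhood in $Y$, and a matching $N_u$ of red inner edges in its red neighbourhood in $Y$. We then add to the packing the triangles formed by $u$ and the edges of $M_u\cup N_u$.

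At any moment, call a pair in $Y$ \emph{blocked} if it is a defect or lies in a matching chosen earlier, and \emph{free} otherwise. We only choose free pairs, so the triangles are edge-disjoint. Since $M_u\cup N_u$ is a matching, the following hold at all times.
\begin{enumerate}[label=(\roman*)]
\item Each vertex of $Y$ lies in at most $n/1000+s\le n/500$ blocked pairs.
\item At most $k+sn/2$ inner pairs are blocked. Hence a subset of $Y_i$ containing no free pair has size at most $t$.
\end{enumerate}

Let $u\in S\cap X_i$. Take $N_u$ to be a maximal matching of free inner pairs in the red neighbourhood of $u$ in $Y$. By (ii), it misses at most $t$ red neighbours of $u$ in each of $Y_1$ and $Y_2$, so
\begin{equation}\label{eq:N}
2|N_u|\ge(y_i-b_u)+r_u-2t.
\end{equation}

Let $P$ and $Q$ be the blue neighbourhoods of $u$ in $Y_i$ and $Y_{3-i}$, respectively. By (G1), $u$ has at least as many blue neighbours in $X_{3-i}$ as in $X_i$, so $|Q|\ge b_u-s$.

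Suppose that $|Q|\ge n/250$, and take $P'\subseteq P$ of size $\min\{|P|,|Q|\}\ge b_u-s$. The free pairs between $P'$ and $Q$ satisfy Hall's condition for $P'$. Indeed, by (i), every non-empty subset of $P'$ has at least $|Q|-n/500$ neighbours. A subset of size greater than $|Q|-n/500\ge n/500$ has all of $Q$ as its neighbourhood, again by (i). We let $M_u$ be a matching of free pairs that saturates $P'$.

If instead $|Q|<n/250$, we put $M_u=\emptyset$. In this case $r_u\ge0.48n$, so $3(b_u-s)\le3n/250\le r_u/4$. In both cases,
\begin{equation}\label{eq:M}
3|M_u|\ge3b_u-3s-r_u/4 .
\end{equation}

\medskip\noindent{\bf Step 2: the remaining blue inner edges.}
Apply Proposition~\ref{prop:cover} with $Z=\bigcup_{u\in S}M_u$, and add the resulting $|F|$ triangles to the packing.

\medskip\noindent{\bf Step 3: the remaining red inner edges.}
Let $H_i$ be the graph of pairs in $Y_i$ that are free at the end of Step 1. Its edges are red and unused. By (i), its minimum degree is at least $y_i-1-n/500\ge0.99y_i$, so Proposition~\ref{prop:leave} applies to it. Add a largest packing of each $H_i$, and write $\Lambda=\lambda(H_1)+\lambda(H_2)$.

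\medskip
We now count the edges covered. Since $e(H_1)+e(H_2)=\binom{y_1}2+\binom{y_2}2-|F|-\sum_u|N_u|$, we have
\[
3\nu(G)\ge\binom{y_1}2+\binom{y_2}2+2|F|+\sum_{u\in S}\big(3|M_u|+2|N_u|\big)-\Lambda.
\]
By \eqref{eq:N} and \eqref{eq:M}, the summand for $u\in S\cap X_i$ is at least $y_i+2b_u+3r_u/4-5t$. The terms $y_i$, together with $\binom{y_1}2+\binom{y_2}2$, count all inner edges other than those inside $S$, so they add up to at least $q-s^2\ge q-st$. Therefore
\begin{equation}\label{eq:main}
3\nu(G)\ge q+2|F|+2b_S+\tfrac34r_S-6st-\Lambda .
\end{equation}
The two parts of the lemma follow from two different bounds on $\Lambda$.

For (a), Proposition~\ref{prop:leave}(b) gives $\Lambda\le n/2+4$. Using \eqref{eq:q} and $|F|+b_S\ge k-st$, we obtain
\[
3\nu(G)\ge n^2/4-n-4+2k+\tfrac34r_S-8st.
\]
If $s=0$ we are done. Otherwise, by \eqref{eq:s} and \eqref{eq:t},
\[
8st\le8\cdot10^5\,\frac{(k+r_S)^{3/2}}n\le2\cdot10^6\,\frac{k^{3/2}+r_S^{3/2}}n\le2\cdot10^6\,\frac{k^{3/2}}n+\frac{r_S}{50},
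\]
where the last inequality uses $r_S\le\theta n^2$. This proves (a).

For (b), assume that $s\ge1$. Let $p$ be the total size of those parts $X_i$ that have even size. By \eqref{eq:leave},
\begin{equation}\label{eq:p}
q-p/2\ge3D(x_1)+3D(x_2)\ge3g(n).
\end{equation}
Call $v\in Y_i$ \emph{ordinary} if it is incident with no edge of $F$, is covered by $N_u$ for every $u\in S\cap X_i$, and is not covered by $N_u$ for any $u\in S\cap X_{3-i}$. The degree of such a vertex in $H_i$ is
\[
y_i-1-(x_i-y_i)\equiv x_i-1\pmod2,
\]
so at most $p$ ordinary vertices have odd degree. For $u\in S\cap X_i$, the matching $N_u$ misses at most $b_u+t$ vertices of $Y_i$ and covers at most $r_u$ vertices of $Y_{3-i}$. Hence at most $2|F|+b_S+r_S+st$ vertices of $Y$ are not ordinary. By (ii) and Proposition~\ref{prop:leave}(c),
\[
\Lambda\le\frac{p+2|F|+b_S+r_S+st}2+t+10\le\frac p2+|F|+\frac{b_S+r_S}2+2st,
\]
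as $s\ge1$ and $t\ge\sqrt n$. Substituting this into \eqref{eq:main}, and using \eqref{eq:s} and \eqref{eq:p}, we get
\begin{align*}
3\nu(G)&\ge q-\frac p2+|F|+\frac32b_S+\frac14r_S-8st\\
&\ge3g(n)+k+\frac{b_S+r_S}4-9st\ \ge\ 3g(n)+k+s\left(\frac n{8000}-9t\right).
\end{align*}
The last bracket is positive by \eqref{eq:t}, which proves (b).
\end{proof}

\section{Characterising the minimisers}\label{sec:minimisers}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Suppose that $\nu(G)=f(n)=g(n)$. After swapping the colours if necessary, Lemma~\ref{lem:good} gives a good bipartition $\{X_1,X_2\}$. By Lemma~\ref{lem:heavy}(b), no vertex is heavy. Lemma~\ref{lem:light} now shows that $D(x_1)+D(x_2)=g(n)$, and that $\gain(J_1)=\gain(J_2)=0$ for every packing $\R$ of at most three red cross triangles. Name the parts $A$ and $B$ so that $|A|$ is even.

Every marked pair is either blue or the base of a red cross triangle, so it lies in $J_1$ or $J_2$ for a suitable $\R$. By Lemma~\ref{lem:gain}(a), there are no marked pairs in $A$, and none in $B$ unless $|B|\equiv1,3\pmod6$.

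Assume that $|B|\equiv1,3\pmod6$, and that $B=X_2$. Suppose that three marked pairs are pairwise disjoint, and choose a red cross triangle on each of those that are red. These triangles are edge-disjoint, and taking them as $\R$ gives $e(J_2)\ge3$. Similarly, if a blue edge in $B$ meets another marked pair, then $\R$ can be chosen so that $J_2$ is not a matching. Both outcomes contradict Lemma~\ref{lem:gain}(b). So (a) or (b) holds.

Conversely, suppose that $\{A,B\}$ is as in the theorem, and consider a packing of monochromatic triangles. The base of a monochromatic cross triangle is marked. In case (a) there are therefore no such triangles, and the packing has size at most $D(|A|)+D(|B|)=f(n)$.

In case (b), let $J$ be the graph on $B$ formed by the bases of the cross triangles in the packing. A blue base meets no other base. As $A$ has no marked pairs, each $v\in B$ has at most one red neighbour in $A$, so $v$ lies in at most one red base. Thus $J$ is a matching of marked pairs, and hence it has at most two edges. By Lemma~\ref{lem:gain}(b), the size of the packing is at most
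\[
D(|A|)+e(J)+\nu(K_{|B|}-J)=D(|A|)+D(|B|)=f(n).\qedhere
\]
\end{proof}

\section{Stability}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\eps=\min\{\eps_0,\theta\}$, where $\eps_0$ is given by Lemma~\ref{lem:good}.

\medskip\noindent{\bf Lower bounds.}
Let $\beta(G)\ge k$. Since $h(n,k)\le n^2/12+\eps n^2$, we may assume that $\nu(G)\le n^2/12+\eps n^2$. Then, possibly after swapping the colours, $G$ has a good bipartition. Its number $k'$ of blue inner edges satisfies $k\le k'\le\theta n^2$. Corollary~\ref{cor:floor} gives $\nu(G)\ge f(n)+\floor{k/3}$. The function $z\mapsto2z-2\cdot10^6z^{3/2}/n$ is increasing on $[0,\theta n^2]$, so Lemma~\ref{lem:heavy}(a) gives
\[
\nu(G)\ge\frac{n^2}{12}-\frac n3+\frac{2k}3-2-10^6\,\frac{k^{3/2}}n.
\]
Together these imply the lower bounds in the theorem.

\medskip\noindent{\bf Upper bound.}
Take an optimal split $(a,b)$, and red cliques $A$ and $B$ of these sizes with all edges between them blue. Let $k_B=0$ if $n$ is even, and $k_B=\min\{k,(b-1)/2\}$ if $n$ is odd. Recolour blue a matching with $k_B$ edges in $B$. Fix $A'\subseteq A$ of size $\floor{n/5}$, and recolour blue the edges of $\ceil{(k-k_B)/3}$ edge-disjoint triangles in $A'$. Let $k_A$ be the number of edges recoloured in $A'$, so that $k\le k_A+k_B\le k+2$. Call the resulting colouring $G$.

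Properly colour the edges of the clique on $A'$, using the vertices of $B$ as colours, and give each blue edge in $A'$ its colour as an apex. Give all the blue edges in $B$ one common apex in $A\setminus A'$. This produces at least $k$ edge-disjoint blue triangles. There are also at least $g(n)-k-2\ge k$ edge-disjoint red triangles. Hence $\beta(G)\ge k$.

Every blue triangle contains a recoloured edge, so $\nu(G_B)\le k_A+k_B$. Every red triangle lies in $A$ or in $B$. All degrees in $G_R[A]$ are odd, so
\[
3\nu(G_R[A])\le\binom a2-k_A-\frac a2\le3D(a)+1-k_A.
\]
If $n$ is even, then $\nu(G_R[B])=D(b)$. If $n$ is odd, then $G_R[B]$ has $2k_B$ vertices of odd degree, so
\[
3\nu(G_R[B])\le\binom b2-2k_B=3D(b)+\lambda(K_b)-2k_B,
\]
where $\lambda(K_b)\le4$. In either case,
\[
3\nu(G)\le3f(n)+2k_A+k_B+5\le3f(n)+2k-k_B+9.
\]
If $k_B=k$, this is $3f(n)+k+9$. Otherwise, either $n$ is even and $k_B=0$, or $n$ is odd and $k_B=n/4+O(1)$. In both cases $3f(n)-k_B=n^2/4-n+O(1)$ by Theorem~\ref{thm:main}. Thus $\nu(G)\le h(n,k)+O(1)$.
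\end{proof}

If $n\equiv3,5,7\pmod{12}$ and $k\le n/5$, we may use a starred split from Table~\ref{table} in this construction. Then $k_A=0$, $k_B=k$ and $\lambda(K_b)=0$, so $\nu(G)\le f(n)+k/3$. Hence $f(n,k)=f(n)+\floor{k/3}$ in this range.

The next example shows that the term $k^{3/2}/n$ is needed.

\begin{ex}
Let $s\le t=o(n)$. Partition the vertices into sets $S,Y_1,Y_2$ of sizes $s,y,y$, and choose $T_i\subseteq Y_i$ of size $t$. Colour blue all edges between $Y_1$ and $Y_2$, inside $T_i$, and between $S$ and $Y_i\setminus T_i$, for $i\in[2]$. Colour the remaining edges red. Put $k=s(y-t)+2\binom t2$.

Deleting the $k$ blue edges inside $S\cup Y_1$ and inside $Y_2$ makes $G_B$ bipartite. On the other hand, $G_B$ has $k$ edge-disjoint triangles. To see this, join the vertices of $S$ to edge-disjoint perfect matchings between $Y_1\setminus T_1$ and $Y_2\setminus T_2$, and give the edges in $T_i$ apexes in $Y_{3-i}\setminus T_{3-i}$ using a proper edge-colouring. As $\nu(G_R)\ge(1/12-o(1))n^2$, we get $\beta(G)=\nu(G_B)=k$.

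A red triangle either lies in some $Y_i$ or has an edge inside $S$. Therefore
\[
3\nu(G)\le3k+2\binom y2-2\binom t2+3\binom s2\le\frac{n^2}4+2k-st+\frac32s^2 .
\]
Now let $K$ satisfy $n^{4/3}=o(K)$ and $K=o(n^2)$, and take $s\sim K/n$ and $t\sim\sqrt K$. Then $k=\Theta(K)$, and both $n$ and $s^2$ are $o(st)$. It follows that $f(n,k)\le h(n,k)-\Omega(k^{3/2}/n)$.
\end{ex}

\section{Conclusion}\label{sec:conc}

We have answered Question~\ref{qn} for all sufficiently large $n$, but not for every $n$. We have no explicit threshold, because we rely on Theorems~\ref{thm:decomp} and~\ref{thm:gl}. The values of $f(n)$ for $3\le n\le11$, found in \cite{efgjl}, are
\[
0,\ 0,\ 0,\ 1,\ 2,\ 2,\ 3,\ 4,\ 6.
\]
They agree with $g(n)$ except at $n=5$, where the colouring by two pentagons has no monochromatic triangle while $g(5)=1$. We expect this to be the only exception.

\begin{conj}\label{conj:all}
For every $n\ge6$, we have $f(n)=\min\{D(a)+D(b):a+b=n\}$.
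\end{conj}

A counterexample with $n\ge26$ would need a sizeable gap between its integer and fractional packing numbers. Indeed, suppose that every fractional packing of monochromatic triangles in $G$ has total weight at most $n(n-1)/12$. By Theorem 2.6 and Proposition 4.2 in \cite{gl}, up to swapping the colours there is a bipartition whose blue inner edges are the bases of a packing of blue cross triangles. Since $\gain(J)\ge0$ for every graph $J$, this gives $\nu(G)\ge g(n)$. So in a counterexample the fractional packing number exceeds $\nu(G)$ by more than $n/6$.

Finally, the variant in which all the triangles must have the same colour remains open. Jacobson conjectured (see \cite{efgjl}) that the answer there is $n^2/20+o(n^2)$. The conjectured extremal colourings are blow-ups of the pentagon, which are far from bipartite in both colours, so our methods do not apply to them.

\end{document}
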